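\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\dd}{\delta}
\newcommand{\dl}{\delta_L}
\newcommand{\dr}{\delta_R}
\newcommand{\kl}{\kappa_L}
\newcommand{\kr}{\kappa_R}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\half}{\tfrac12}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title[The symplectic blob algebra for arbitrary parameters]{The presentation and decomposition numbers of the symplectic blob algebra for arbitrary parameters}
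\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the symplectic blob algebra with no restriction on its six parameters. We show that the presentation of Green, Martin and Parker holds over every commutative ring. We then determine the simple modules and all decomposition numbers over every algebraically closed field. Either the cell modules are multiplicity free and are described by an explicit list of critical values, or their multiplicities are explicit sums of Temperley--Lieb decomposition numbers. The main tool is a pair of quotients of the algebra which are idempotent truncations of ordinary blob algebras.
\end{abstract}

\maketitle

\section*{Introduction}

The symplectic blob algebra $b^x_n$ was introduced in \cite{MGP}. It is a diagram algebra with six parameters, and a finite dimensional quotient of the Hecke algebra of type $\tilde C$. In \cite{GMP08}, Green, Martin and Parker gave a presentation for it and posed the problem of determining its non-semisimple representation theory. Their proof of the presentation rescales two parameters to $1$, and the published version \cite[Theorem 3.4]{GMP12} assumes that all six are invertible elements of a field. The corresponding monomial basis was described in \cite{AGP}.

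There has been steady progress on the representation theory. De Gier and Nichols \cite{dGN} found a path basis and the Gram determinant for the largest cell module. Homomorphisms between cell modules were constructed in \cite{GMP17}. King, Martin and Parker \cite{KMP} found the blocks over $\mathbb C$, and the decomposition numbers in many cases in which the bulk parameter $q$ is generic. Most recently Bowman, Daugherty, De Visscher, Muth and Poulain d'Andecy \cite{BDDMP} graded the algebra and conjectured an algorithm for its graded decomposition matrices. They record the determination of the simple modules at roots of unity as an open problem.

In this paper we prove the presentation over any commutative ring and for any parameters (Theorem~\ref{thm:pres}). We then determine all simple modules and all decomposition numbers, in any characteristic and again for any parameters (Theorem~\ref{thm:main}). In contrast with the Temperley--Lieb and blob algebras, the multiplicities turn out to be unbounded even over $\mathbb C$. We do not consider gradings, so the graded conjecture of \cite{BDDMP} is not settled here.

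Two known constructions are used. The first is the path basis of \cite{dGN,KMP}, which we write in a form that makes sense for all $q$. The second replaces a boundary by extra strands carrying a Jones--Wenzl projector. It is due to Jacobsen and Saleur \cite{JS}, and leads to the seam algebras of \cite{MRR,LS} and the Jones--Wenzl algebras of \cite{FP}. The new point is that at a root of unity one boundary can be replaced by seams of \emph{two} complementary widths, and that every cell module is then tiled by modules coming alternately from the two seams. The same argument recovers the decomposition numbers of the blob algebra, found in \cite{MW,CGM}.

The paper is structured as follows. Section~\ref{s:review} fixes notation and lists the results that we quote. Section~\ref{s:pres} proves the presentation. In section~\ref{s:params} we introduce the critical values and state the decomposition theorem. Section~\ref{s:paths} uses paths to treat the multiplicity free case. In section~\ref{s:quot} we construct the two quotients, and in section~\ref{s:proof} we use them to finish the proof.

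\section{Review}\label{s:review}

\subsection{The symplectic blob algebra}\label{ss:sb}
Fix $n\ge1$. Congruences between integers are modulo $2$ unless stated otherwise. We write $\kappa$ for $\kappa_{LR}$ and put $\cZ=\Z[\dd,\dl,\dr,\kl,\kr,\kappa]$. The algebra $b^x_n$ is $\cZ$-free on a set $B^x_n$ of Temperley--Lieb diagrams decorated with left and right blobs \cite[\S6]{MGP}. Over any other commutative ring $\Bbbk$ it is obtained by base change. Let $e$ and $f$ be the left and right blob, and $e_1,\dots,e_{n-1}$ the Temperley--Lieb generators. We use the following facts from \cite[\S\S6--8]{MGP} and \cite[\S1, \S3]{GMP08}; see also \cite[\S2]{KMP}.

\begin{enumerate}
\item[(F1)] Over any field, and for any parameters, $e,e_1,\dots,e_{n-1},f$ generate $b^x_n$.
\item[(F2)] The set $B^x_n$ is in bijection with the set $B^\phi_{2n}$ of colouring composable symmetric annular diagrams having no contractible loop and at most one non-contractible loop.
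\item[(F3)] Each diagram has a label $l\in\Lambda=\{-n,\dots,n-1\}$. Here $|l|$ is the number of undecorated propagating lines, and a non-zero label is positive exactly when some propagating line has a left blob. For $l\in\Lambda$ there is a $\cZ$-free \emph{cell module} $\sS(l)$. A diagram with label $l$ kills $\sS(l')$ unless $l'=l$ or $|l'|<|l|$. Over the fraction field of $\cZ$ the algebra is semisimple, and its simple modules are the $\sS(l)$.
\item[(F4)] The quotient of $b^x_n$ by the span of the diagrams with label $0$ is cellular, and does not depend on $\kappa$. Its cell modules are the $\sS(l)$ with $l\ne0$.
\end{enumerate}

Put $l^*=l$ if $l\equiv n$, and $l^*=-l$ otherwise. Left--right reflection, which we call the \emph{mirror}, exchanges $(\dl,\kl)$ with $(\dr,\kr)$ and the label $l$ with $l^*$. In particular, a diagram with label $l\ne0$ has a right blob on a propagating line exactly when $l^*>0$.

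Over a field, let $L(l)$ be the quotient of $\sS(l)$ by the radical of its bilinear form, for $l\neq0$. Pairing two half diagrams doubles each blob on a propagating line. We can choose a pair which contributes no other scalar, by letting an undecorated propagating line run through all the arcs. Hence $L(l)\ne0$ exactly when $l$ lies in
\[
\Lambda^0=\{\,l\in\Lambda\setminus\{0\}\;:\;\dl\ne0\text{ if }l>0,\ \text{ and }\dr\ne0\text{ if }l^*>0\,\}.
\]
By \cite{GL} these modules are absolutely simple and pairwise non-isomorphic. Moreover every composition factor of the radical of $\sS(l)$ is an $L(l')$ with $|l'|>|l|$.

\subsection{The Temperley--Lieb and blob algebras}\label{ss:tl}
Define $[j]\in\Z[\dd]$ for $j\in\Z$ by $[0]=0$, $[1]=1$ and $[j+1]+[j-1]=\dd[j]$. Over a field, let $\ell$ be the least positive integer with $[\ell]=0$, and let $p$ be the characteristic. We put $\ell=\infty$ if there is no such integer, and $p=\infty$ in characteristic zero. Write a positive integer $y'$ as
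\[
y'=y_0+y_1\ell+y_2\ell p+y_3\ell p^2+\cdots\qquad(0\le y_0<\ell,\ \ 0\le y_i<p\text{ for }i>0).
\]
Put $t(y,y')=1$ if $y$ is obtained from this sum by changing the signs of some (possibly none) of the terms other than the largest. Otherwise put $t(y,y')=0$.

Let $U_N(y)$ be the cell module of $TL_N$ with $y-1$ propagating lines, and $\bar U_N(y)$ its quotient by the radical of the form. The latter vanishes only if $y=1$ and $\dd=0$.

\begin{thm}[{\cite[\S8]{Sp}}]\label{thm:TL}
If $\bar U_N(y')\ne0$ then $[U_N(y):\bar U_N(y')]=t(y,y')$.
\end{thm}

The blob algebra $b_N$ \cite{MS} has generators $e,e_1,\dots,e_{N-1}$, parameters $\dd,\dl,\kl$, and dimension $\binom{2N}{N}$. It is cellular, with cell modules $V_N(x)$ for $|x|\le N$ and $x\equiv N$. The half diagrams of $V_N(x)$ have $|x|$ propagating lines, the first of which has a blob exactly when $x>0$. The quotient $D_N(x)$ by the radical of the form vanishes exactly when $x>0$ and $\dl=0$, or $x=0$ and $\dd=\kl=0$. The composition factors of the radical are modules $D_N(x')$ with $|x'-\half|>|x-\half|$. Modules with labels outside the stated ranges are taken to be zero.

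Filter $V_N(-y)$, where $y\ge0$, by the number of blobs, and cut each blobbed arc into two propagating lines. This shows that, in the Grothendieck group of $TL_N$,
\begin{equation}\label{eq:resTL}
[V_N(-y)]=\sum_{i\ge0}[U_N(y+1+2i)].
\end{equation}

\subsection{Two general principles}
All our Grothendieck groups may be taken to be those of finite dimensional modules for the free algebra on the generators. By the Brauer--Nesbitt theorem, the class of a module is determined by the characteristic polynomials of the elements of the algebra. So an identity between classes of modules that are free over a domain, if it holds over the fraction field, holds after any base change to a field. We call this \emph{specialisation}. Applied to the regular module, it shows that every simple $b^x_n$-module occurs in some $\sS(l)$.

\begin{lem}\label{lem:recog}
For $l\in\Lambda\setminus\{0\}$ let $M(l)$ be a module which is simple or zero, and is zero if $l\notin\Lambda^0$. Suppose that each $[\sS(l)]-[M(l)]$ is a combination of the $[M(l')]$ with $|l'|>|l|$. Then $M(l)\cong L(l)$ for all $l$. The same holds for $V_N(x)$ and $D_N(x)$, ordered by $|x-\half|$.
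\end{lem}
\begin{proof}
Use downward induction on $|l|$. If $L(l)\ne0$ then it occurs in $\sS(l)$, and it is not any of the modules $M(l')\cong L(l')$. So it is $M(l)$.
\end{proof}

\section{Presenting the symplectic blob algebra}\label{s:pres}

\subsection{A presentation}
\begin{defn}
The algebra $\mathrm{2BTL}_n$ has generators $E_0,\dots,E_n$ and relations
\begin{gather*}
E_iE_j=E_jE_i\quad(|i-j|>1),\\
E_0^2=\dl E_0,\qquad E_n^2=\dr E_n,\qquad E_i^2=\dd E_i\quad(0<i<n),\\
E_iE_jE_i=E_i\quad(0<i,j<n,\ |i-j|=1),\\
E_1E_0E_1=\kl E_1,\qquad E_{n-1}E_nE_{n-1}=\kr E_{n-1}\quad(\text{if }n\ge2).
\end{gather*}
Put $I=\prod_{i\text{ odd}}E_i$ and $J=\prod_{i\text{ even}}E_i$. The algebra $A_n$ is the quotient of $\mathrm{2BTL}_n$ by $IJI=\kappa I$ and $JIJ=\kappa J$.
\end{defn}

Monomials are \emph{commutation equivalent} if they are related by the first line of relations. A monomial is \emph{reduced} if no equivalent monomial contains the left hand side of one of the other relations of $A_n$. The diagrams satisfy these relations, so $E_0\mapsto e$, $E_i\mapsto e_i$, $E_n\mapsto f$ defines a homomorphism $\phi:A_n\to b^x_n$.

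\begin{thm}\label{thm:pres}
Over any commutative ring, and for any values of the six parameters, $\phi$ is an isomorphism. The commutation classes of reduced monomials form a basis.
\end{thm}

\subsection{Preparatory lemmas}
For a monomial $\bw$ and $1\le i\le n$, let $\bw_i$ be the subword formed by the letters $E_{i-1}$ and $E_i$. The words $\bw_i$ determine $\bw$ up to commutation, since a letter can be moved to the front exactly when it begins each $\bw_i$ in which it occurs. We call $\bw$ \emph{alternating} if no $\bw_i$ has two equal adjacent letters. The next lemma is essentially in \cite{GMP08}.

\begin{lem}\label{lem:alt}
Reduced monomials are alternating. In $\mathrm{2BTL}_n$ every monomial is a scalar multiple of an alternating one obtained from it by commutations and deletions.
\end{lem}
\begin{proof}
Suppose that $\bw$ is not alternating. Among pairs of equal letters adjacent in some $\bw_i$, choose a pair $E_j,E_j$ that is closest together in $\bw$. One of the neighbours $E_{j\pm1}$ is absent between them. The other neighbour $E'$, if it exists, occurs at most once between them, by minimality. Commutations now produce $E_j^2$, or $E_jE'E_j$ with $0<j<n$. Either can be shortened.
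\end{proof}

\begin{lem}\label{lem:factor}
Select some occurrences of letters in $\bw$. Suppose that the indices of the selected letters form an interval, and that the selected occurrences are consecutive in each $\bw_i$. Then they form a factor of a monomial commutation equivalent to $\bw$.
\end{lem}
\begin{proof}
Take an unselected occurrence of $E_j$, and let $j'$ be the index in the interval nearest to $j$. Move the occurrence in front of or behind the selected word, according as it precedes or follows the first selected $E_{j'}$. Keep the order within each of the three parts. No $\bw_i$ is changed.
\end{proof}

\subsection{Proof of the theorem}
\begin{proof}[Proof of Theorem~\ref{thm:pres}]
By base change we may work over $\cZ$. The cokernel of $\phi$ is finitely generated, and by (F1) it vanishes modulo every maximal ideal. So $\phi$ is onto. The reduced monomials span $A_n$. By (F2) it is therefore enough to embed their commutation classes in $B^\phi_{2n}$.

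Cut an annular diagram along its line of symmetry. One half is a rectangle with $n$ vertices on the top, $n$ on the bottom, and two side walls. Put the vertices in horizontal positions $1,\dots,n$ and the walls in positions $\half$ and $n+\half$. The generator $E_i$ meets the vertical line in position $i+\half$ in two points, which we call its upper and lower points. Stack the generators of a reduced monomial $\bw$, without straightening. The result is colouring composable, as the generators are.

In the strip between positions $i-\half$ and $i+\half$, the lower point of each letter of $\bw_i$ is joined to the upper point of the next. The first and last letters are joined to the top and bottom vertices. As $\bw$ is alternating, every piece not ending at a vertex runs right across the strip. So no line reverses its horizontal direction. In particular there are no closed loops, and no line joins a wall to itself.

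It also follows that the endpoints of the lines determine $\bw$ up to commutation. They determine how many lines meet the vertical in position $i+\half$, and this is twice the number of letters $E_i$. They also determine the direction in which the line leaves the top vertex $i$, and hence the first letter of $\bw_i$. So they determine each alternating word $\bw_i$.

It remains to show that at most one line joins the two walls. Otherwise choose two adjacent such lines. No line lies between them, so they meet each vertical in consecutive points. The higher line passes alternately through upper and lower points. Where it uses an upper point, the other line uses the lower point of the same letter. Where it uses a lower point, the other line uses the upper point of the next occurrence of that letter. The letters so met are consecutive in each $\bw_i$, and they spell $IJI$ or $JIJ$. By Lemma~\ref{lem:factor} this contradicts the assumption that $\bw$ is reduced.
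\end{proof}

From now on we write $E_i$ for the generators of all our algebras. The elements $I$ and $J$ have label $0$, so they kill $\sS(l)$ for $l\ne0$. For $\sS(0)$ we take the $\cZ$-span of the diagrams occurring in $b^x_nI$. By specialisation, the other choices made in \cite{GMP08,KMP} have the same composition factors.

\section{A parametrisation and the decomposition theorem}\label{s:params}

\subsection{Critical values}
For $j\in\Z$ put
\[
h_j=[j]\kl-[j-1]\dl,\qquad r_j=[j]\kr-[j-1]\dr .
\]
In the parametrisation of \cite{GMP08} these are $[w_1+j]$ and $[w_2+j]$. Both sequences satisfy the same recurrence as $[j]$. So
\begin{equation}\label{eq:cheb}
h_{j+k}=[k]h_{j+1}-[k-1]h_j,\qquad [v]h_{m+u}+[u]h_{m-v}=[u+v]h_m,
\end{equation}
and likewise for $r$. Over a field, the set of zeros of either sequence is therefore empty, all of $\Z$, a coset of $\ell\Z$ (if $\ell<\infty$), or a single point (if $\ell=\infty$).

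Define $g_l$ for $l\in\Z$ by
\begin{equation}\label{eq:g}
g_0=\kappa,\qquad g_{l-1}+g_l=\begin{cases}\kr h_l&\text{if }l\equiv n,\\ \dr h_l&\text{otherwise.}\end{cases}
\end{equation}
Then $g_l=(-1)^l(\kappa-\gamma_l)$, where the \emph{critical value} $\gamma_l$ does not involve $\kappa$. Using \eqref{eq:cheb} one checks that
\begin{equation}\label{eq:gamma}
\begin{aligned}
\gamma_{2k-1}&=h_kr_k,&\gamma_{2k}&=[k](r_1h_k-r_0h_{k+1})&&(n\text{ odd}),\\
\gamma_{2k-1}&=h_kr_{1-k},&\gamma_{2k}&=[k](r_0h_k-r_1h_{k+1})&&(n\text{ even}).
\end{aligned}
\end{equation}
The expressions $r_{i+1}h_{i+k}-r_ih_{i+k+1}$ and $r_ih_{k-i}-r_{i+1}h_{k+1-i}$ do not depend on $i$. It follows that the mirror sends $\gamma_l$ to $\gamma_{l^*}$. The $\gamma_l$ are distinct elements of $\cZ$, because setting $\dd=2$, $\dl=\kl=\kr=1$ and $\dr=-1$ gives $\gamma_l=(-1)^{n-1}l$.

\begin{rem}
For $n=2$ we get $\gamma_{-2}=\dl\kr+\kl\dr-\dd\dl\dr$, in agreement with the identity $e_1(e-\dl)(f-\dr)e_1=(\kappa-\gamma_{-2})e_1$. The corresponding factor printed in \cite[\S6.1]{GMP08} has $\kl\kr$ in place of $\dl\dr$.
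\end{rem}

\subsection{Tiles}\label{ss:tiles}
Suppose that $h$ has consecutive zeros $-\alpha_L\le0<\beta_L$. For $x\in\Z$ put
\[
(\nu(x),\sigma(x))=\begin{cases}(x+\alpha_L,\ -2\alpha_L-x)&\text{if }x>0,\\ (\beta_L-x,\ 2\beta_L-x)&\text{if }x\le0.\end{cases}
\]
Thus $\nu(x)$ is the distance from $x$ to the first zero on the other side of $\half$, and $\sigma(x)$ is the reflection of $x$ in that zero. Define
\begin{equation}\label{eq:d}
d(x,x')=\sum_i t\bigl(\nu(\sigma^ix),\nu(x')\bigr),
\end{equation}
where the sum is over those $i\ge0$ for which $\sigma^ix$ and $x'$ lie on the same side of $\half$. The sum is finite, and is zero if $|x-\half|>|x'-\half|$.

Suppose that $r$ has consecutive zeros $-\alpha_R\le0<\beta_R$. Define a bijection $\tau$ of $\Z$ by
\[
\tau(l)=\begin{cases}l+2\alpha_R+1&\text{if }l\equiv n,\\ l+2\beta_R-1&\text{otherwise.}\end{cases}
\]
A \emph{tile} is an interval $T=[l,\tau l]$. It has \emph{type} $\alpha$ if $l\equiv n$, and type $\beta$ otherwise. Put $x(T)=\half(l+\tau l+1)$, so that the midpoint of $T$ is $x(T)-\half$. Each orbit of $\tau$ cuts the line into tiles of alternating types. For $l\ne0$ let $T_l$ be the tile not containing $0$ whose end nearer to $0$ is $l$. It has type $\alpha$ exactly when $l^*>0$.

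For $l\neq0$, let $\cT_l$ consist of $T_l$ and all tiles beyond it cut out by the orbit of $l$. If $\kappa=\gamma_{l_0}$ for some $l_0\in\Lambda$, choose such an $l_0$ with $|l_0|$ minimal, and let $\cT_0$ consist of all tiles cut out by the orbit of $l_0$. If there is no such $l_0$, let $\cT_0$ be empty.

\subsection{The decomposition theorem}
We need two conditions on the parameters.
\begin{itemize}
\item[$(\mathrm C_I)$] $(\dd,\kl,\kr)\ne(0,0,0)$ if $n$ is even, and $\dr\ne0$ if $n$ is odd.
\item[$(\mathrm C_J)$] $\dl\dr\ne0$ if $n$ is even, and $\dl\ne0$ if $n$ is odd.
\end{itemize}

\begin{thm}\label{thm:main}
Let $\Bbbk$ be an algebraically closed field, and let the six parameters be any elements of $\Bbbk$.
\begin{enumerate}
\item[(a)] The simple $b^x_n$-modules are the $L(l)$ with $l\in\Lambda^0$, together with the following. If $\kappa\ne0$ there is one more, killed by neither $I$ nor $J$. If $\kappa=0$ there is one more killed by $J$ but not $I$ if $(\mathrm C_I)$ holds, and one more killed by $I$ but not $J$ if $(\mathrm C_J)$ holds. Each additional module occurs once in $\sS(0)$, and in no other cell module.
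\end{enumerate}
For $l\in\Lambda$ and $l'\in\Lambda^0$, the multiplicity $[\sS(l):L(l')]$ is as follows.
\begin{enumerate}
\item[(b)] Suppose that $h_j\ne0$ for all $|j|<n$. The multiplicity is $1$ if $l=0$ and $\gamma_{l'}=\kappa$. It is $1$ if $ll'>0$, $|l'|\ge|l|$ and $\gamma_{l'}=\gamma_l$. Otherwise it is $0$. If instead $r_j\ne0$ for all $|j|<n$, the same holds with $l^*l'^*>0$ in place of $ll'>0$.
\item[(c)] Suppose that $h$ and $r$ each have more than one zero. Then
\begin{equation}\label{eq:main}
[\sS(l):L(l')]=\sum_{T}d\bigl(x(T),x(T_{l'})\bigr),
\end{equation}
where $T$ runs over the tiles in $\cT_l$ of the same type as $T_{l'}$.
\item[(d)] In the remaining case $h$ and $r$ both have a zero, and at least one of them has only one. Replace each such single zero $j_0$ by the set $j_0+\ell\Z$, for a positive integer $\ell$, and evaluate \eqref{eq:main} using this $\ell$ and $p=\infty$. For all sufficiently large $\ell$ the result is $[\sS(l):L(l')]$.
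\end{enumerate}
\end{thm}

Formula \eqref{eq:main} is particularly short for labels of the same kind.

\begin{cor}
Suppose that $\ell<\infty$ and that the zeros of $h$ and of $r$ each form a coset of $\ell\Z$. Let $l,l'\in\Lambda^0$ have the same sign and parity, and put $y=\nu(x(T_l))$. Then
\[
[\sS(l):L(l')]=\sum_{m\ge0}(m+1)\;t\bigl(y+2m\ell,\ y+|l'|-|l|\bigr).
\]
In characteristic zero, if $|l'|=|l|+2k\ell$ with $k\ge0$, the multiplicity is $k+1$.
\end{cor}
\begin{proof}
Both $\tau^2$ and $\sigma^2$ move points by $2\ell$. So the terms of \eqref{eq:main} and \eqref{eq:d} are $t(y+2(i+j)\ell,\,y+|l'|-|l|)$ for $i,j\ge0$. If $p=\infty$ then $t(y,y')\ne0$ forces $0\le y'-y<2\ell$.
\end{proof}

\begin{eg}
Take $n=9$, $\dd=\dl=\dr=0$ and $\kl=\kr=1$. Then $\ell=2$, the set $\Lambda^0$ consists of the odd negative labels, and $y=|l|+3$. In characteristic zero
\[
[\sS(-1)]=[L(-1)]+2[L(-5)]+3[L(-9)],\qquad 256=165+2\cdot44+3\cdot1 .
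\]
In characteristic $2$ we have $t(4,12)=1$. The last multiplicity becomes $4$, and $L(-1)$ has dimension $164$.
\end{eg}

The following lemma reduces part (a) to the shape of $[\sS(0)]$.

\begin{lem}\label{lem:central}
Suppose that, modulo a combination of the $[L(l)]$, one of the following holds.
\begin{enumerate}
\item[(i)] $\kappa\ne0$ and $[\sS(0)]=[M]$, where $M$ is simple or zero.
\item[(ii)] $\kappa=0$ and $[\sS(0)]=[M^-]+[M^+]$, where $M^\pm$ are simple or zero and $JM^-=IM^+=0$. Moreover $M^-=0$ if $(\mathrm C_I)$ fails, and $M^+=0$ if $(\mathrm C_J)$ fails.
\end{enumerate}
Then Theorem~\ref{thm:main}(a) holds, and the additional simple modules are the non-zero ones among $M$, or $M^\pm$.
\end{lem}
\begin{proof}
Generically $I$ and $J$ have rank one on $\sS(0)$ (see Lemma~\ref{lem:P} and Proposition~\ref{prop:ident}). So if $I\bw I=\lambda I$ over $\cZ$, then $I\bw$ has trace $\lambda$ on $\sS(0)$. If $\lambda\neq0$ in $\Bbbk$, some composition factor is not killed by $I$. The same applies to $J$. Taking $\bw=J$ or $I$ gives $\lambda=\kappa$, and proves (i).

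For $n$ even and $I$, the monomial $E_2E_4\cdots E_{n-2}$ gives $\lambda=\dd$. Multiplying it by $E_0$ or $E_n$ gives $\kl$ or $\kr$. For $n$ even and $J$, the monomial $E_1E_3\cdots E_{n-3}$ gives $\dl\dr$. For $n$ odd and $J$, the monomial $E_1E_3\cdots E_{n-2}$ gives $\dl$, and its mirror image gives $\dr$ for $I$. Thus $(\mathrm C_I)$ implies $IM^-\ne0$, and $(\mathrm C_J)$ implies $JM^+\ne0$.
\end{proof}

\section{Path modules}\label{s:paths}

In sections \ref{ss:P} and \ref{ss:multfree} we work over any field in which $h_j\ne0$ for $|j|<n$.

\subsection{The modules}\label{ss:P}
A \emph{path} is a sequence of integers $\pi=(\pi_0,\dots,\pi_n)$ with $\pi_0=0$ and $|\pi_i-\pi_{i-1}|=1$. Let $\pi^{i,\pm}$ be obtained from $\pi$ by replacing $\pi_i$ with $\pi_{i-1}\pm1$. On the space $P$ with basis the paths, define
\begin{align*}
E_0\pi&=\dl\pi&&\text{if }\pi_1=1,\\
E_i\pi&=\frac{h_{\pi_i}}{h_{\pi_{i-1}}}\,(\pi^{i,+}+\pi^{i,-})&&\text{if }0<i<n\text{ and }\pi_{i-1}=\pi_{i+1},\\
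E_n\pi&=\frac{g_{\min(\pi_{n-1},\pi_n)}}{h_{\pi_{n-1}}}\,(\pi^{n,+}+\pi^{n,-}),
\end{align*}
and $E_i\pi=0$ in all other cases.

\begin{lem}\label{lem:P}
These formulae make $P$ a $b^x_n$-module, on which $I$ and $J$ have rank at most one.
\end{lem}
\begin{proof}
The commutations and the relation for $E_0^2$ are clear. The relations for $E_i^2$ and $E_1E_0E_1$ reduce to $h_{j+1}+h_{j-1}=\dd h_j$ and $\dl h_1/h_0=\kl$. In $E_iE_{i\pm1}E_i$ the two additional scalars are mutually inverse. The relations for $E_n^2$ and $E_{n-1}E_nE_{n-1}$ are the two cases of \eqref{eq:g}.

Call $\pi$ an \emph{$I$-path} if $\pi_i=0$ for all even $i$, and a \emph{$J$-path} if $\pi_i=1$ for all odd $i$. The element $I$ sends each $I$-path to a multiple of the sum of all $I$-paths, and kills the other paths. The same is true for $J$. The only path of both kinds is $\zeta=(0,1,0,1,\dots)$. The product of the two scalars attached to it is
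\[
h_0\cdot\prod_{i=1}^{n-1}\frac{h_{\zeta_i}}{h_{\zeta_{i-1}}}\cdot\frac{g_0}{h_{\zeta_{n-1}}}=\kappa .
\]
Hence $IJI=\kappa I$ and $JIJ=\kappa J$, and Theorem~\ref{thm:pres} applies.
\end{proof}

\begin{lem}\label{lem:blobpaths}
As a $b_n$-module, the span of the paths ending at $x$ is $V_n(x)$. These modules are absolutely simple and pairwise non-isomorphic.
\end{lem}
\begin{proof}
For $n=1$ this holds because $\dl\neq0$. For $n>1$, the span restricts to $b_{n-1}$ as $V_{n-1}(x-1)\oplus V_{n-1}(x+1)$. When both summands are present, $E_{n-1}$ links them in both directions, since $h_{x\pm1}\ne0$. So the spans are absolutely simple and distinct. Counting dimensions, $b_n$ is semisimple, and the spans are the cell modules in some order.

The element $E_0E_2\cdots E_{n-x}$ (for $x>0$) or $E_1E_3\cdots E_{n+x-1}$ (for $x\le0$) does not kill the span for $x$. It kills $V_n(x')$ unless $x'=x$ or $|x'-\half|<|x-\half|$. So the labels agree, by induction on $|x-\half|$.
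\end{proof}

Suppose that $g_l=0$. One of $l$ and $l+1$ is congruent to $n$, and the paths ending at or beyond it, as seen from the other, span a submodule of $P$. So if $l<l'$ and $\gamma_l=\gamma_{l'}$, we may set $\kappa=\gamma_l$ and obtain a subquotient
\[
P(l,l']\qquad\text{with basis the paths satisfying } l<\pi_n\le l'.
\]
We also allow $l=-\infty$ or $l'=\infty$, and put $P(-\infty,\infty]=P$.

\begin{lem}\label{lem:interval}
\begin{enumerate}
\item[(i)] If $g_m=0$ with $l<m<l'$, then $[P(l,l']]=[P(l,m]]+[P(m,l']]$. If there is no such $m$, then $P(l,l']$ is absolutely simple or zero.
\item[(ii)] The module $P(l,l']$ is killed by $I$ if $l\ge0$, by $J$ if $l'\le0$, and by both if $l>0$ or $l'<0$.
\end{enumerate}
\end{lem}
\begin{proof}
The first statement of (i) follows from the preceding paragraph. For the second, any submodule is a sum of some of the $V_n(j)$, by Lemma~\ref{lem:blobpaths}. The generator $E_n$ links $V_n(j)$ and $V_n(j+2)$ in both directions when $g_jg_{j+1}\ne0$.

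For (ii), note that $I$-paths end in $\{-1,0,1\}$ and $J$-paths end in $\{0,1,2\}$. In each case listed, a path of the relevant kind can lie in the basis only if its last step has coefficient $g_l$ or $g_{l'}$. It is then killed by $E_n$, which is a factor of the element in question.
\end{proof}

\begin{prop}\label{prop:ident}
We have $[\sS(0)]=[P]$, $[\sS(l)]=[P(l,\infty]]$ for $l>0$, and $[\sS(l)]=[P(-\infty,l]]$ for $l<0$.
\end{prop}
\begin{proof}
Write $P_l$ for the module on the right. By specialisation from $\cZ[h_j^{-1}:|j|<n]$, we may assume that the parameters are indeterminates. For $l\neq0$ the module $P_l$ is killed by $I$ and $J$, so it is a $b^x_n$-module whatever the value of $\kappa$. The critical values are distinct from each other and from $\kappa$, so every $P_l$ is simple.

Two of these modules have the same restriction to $b_n$ only if their labels are $m-1$ and $m$, with $m\not\equiv n$. In that case $E_n$ has different traces on them: the paths with $\pi_{n-1}=m$ contribute $\dr$ each in one module, and $0$ in the other. So by (F3) the $P_l$ are the $\sS(l)$ in some order.

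Put $X_0=I$. For $l>0$ let $X_l=E_0E_2\cdots E_{2k}$ with $k=\lfloor(n-l-1)/2\rfloor$. For $l<0$ let $X_l=E_1E_3\cdots E_{2k-1}$ with $k=\lfloor(n+l)/2\rfloor$. In both cases multiply by $E_n$ if $l^*>0$. The diagram $X_l$ has label $l$, and it does not kill $P_l$. For $l=0$ this follows from $I\zeta\ne0$. For $l\ne0$, take the path that follows $\zeta$ for $2k+1$ steps and then rises ($l>0$), or for $2k$ steps and then falls ($l<0$). It lies in $P_l$, and its diagonal coefficient under $X_l$ is non-zero; the factor $E_n$, if present, contributes $\dr$. By (F3) and induction on $|l|$ we get $P_l\cong\sS(l)$.
\end{proof}

\subsection{The multiplicity free case}\label{ss:multfree}
\begin{proof}[Proof of Theorem~\ref{thm:main}(b), and of (a) in this case]
By the mirror symmetry we may assume that $h_j\neq0$ for $|j|<n$. For $l>0$ put $M(l)=P(l,l^+]$, where $l^+$ is the next integer above $l$ with the same critical value, or $\infty$ if there is none. For $l<0$ define $M(l)=P(l^-,l]$ similarly. By Lemma~\ref{lem:interval} and Proposition~\ref{prop:ident}, $M(l)$ is simple or zero. Also $[\sS(l)]$ is the sum of the $[M(l')]$ with $ll'>0$, $|l'|\ge|l|$ and $\gamma_{l'}=\gamma_l$.

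Here $\dl=h_0\ne0$, so $l\notin\Lambda^0$ means that $\dr=0$ and $l^*>0$. Then \eqref{eq:g} gives $l^\pm=l\pm1$, and the interval contains no integer congruent to $n$. So $M(l)=0$. Lemma~\ref{lem:recog} now gives $M(l)\cong L(l)$.

Finally, cut $P$ at every $l$ with $\gamma_l=\kappa$. The pieces are the corresponding $M(l)$ with $l\ne0$, together with one further piece if $\kappa\ne0$, or two pieces $M^-=P(0^-,0]$ and $M^+=P(0,0^+]$ if $\kappa=0$. Condition $(\mathrm C_I)$ can fail only if $n$ is odd and $\dr=0$, and then $g_{-1}=0$ and $M^-=0$. Condition $(\mathrm C_J)$ can fail only if $n$ is even and $\dr=0$, and then $g_1=0$ and $M^+=0$. So Lemma~\ref{lem:central} applies.
\end{proof}

\subsection{A Gram determinant}
We now drop the assumption on $h$.

\begin{prop}\label{prop:simple}
Over any field, if $\kappa\ne\gamma_l$ for all $l\in\Lambda$, then $\sS(0)$ is simple.
\end{prop}
\begin{proof}
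Let $\circ$ denote the antiautomorphism that turns diagrams upside down. Since $Ib^x_nI=\cZ I$, the equation $a^\circ a'=\langle a,a'\rangle I$ defines a contravariant form on $\sS(0)$, with $\langle JI,I\rangle=\kappa$. Let $\Gamma\in\cZ$ be its Gram determinant, which is non-zero by (F3).

Let $\varphi$ be a prime factor of $\Gamma$, and suppose that it divides no $g_l$ with $l\in\Lambda$. If $\varphi$ divided some $h_j$ and some $r_k$, it would lie in $\Z[\dd]$ and divide both $[j]$ and $[j-1]$. This is impossible, as these generate the unit ideal. So over the fraction field of $\cZ/(\varphi)$ one of the sequences $h$, $r$ has no zeros. By Lemma~\ref{lem:interval} and Proposition~\ref{prop:ident}, or their mirror images, $\sS(0)$ is simple over that field. The form is non-zero there, since $g_0=\kappa$. It is therefore non-degenerate, which is a contradiction.

Thus under our hypothesis $\Gamma\neq0$ and $\kappa\ne0$ in the given field. Every non-zero submodule then contains $I$. If $b^x_nI$ were a proper submodule, its orthogonal complement would contain $I$, contradicting $\langle JI,I\rangle\ne0$.
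\end{proof}

\section{Quotients of the symplectic blob}\label{s:quot}

Throughout this section $r$ has consecutive zeros $-\alpha_R\le0<\beta_R$. The left parameters are arbitrary unless we say otherwise.

\subsection{Two seams}
We treat the two types of tile together. Define $s$ and $c$ by
\[
\text{type }\alpha:\quad s=\alpha_R-1,\quad r_j=c\,[\alpha_R+j];\qquad\qquad
\text{type }\beta:\quad s=\beta_R-1,\quad r_j=c\,[\beta_R-j].
\]
In type $\alpha$ with $\alpha_R=0$, we let $\Phi$ be the zero functor. Otherwise $s\ge0$, and we put $N=n+s$. Since the zeros are consecutive, $c[1],\dots,c[s]$ are non-zero. So $TL_N$ contains the Jones--Wenzl idempotent $\Pi$ on the last $s$ strands. It commutes with $b_n$, it satisfies $E_i\Pi=\Pi E_i=0$ for $i>n$, and $1-\Pi\in\sum_{i>n}E_i\,TL_N$.

Put $F=[s]\,\Pi E_n\Pi$, with $F=0$ if $s=0$. The single clasp expansion of the projector \cite{Mor} says that
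\[
[s]\,\Pi=\Pi'\sum_{i=0}^{s-1}(-1)^i[s-i]E_{n+1}\cdots E_{n+i},
\]
where $\Pi'$ is the projector on the last $s-1$ strands. As $\Pi'$ commutes with $E_n$, we obtain
\begin{equation}\label{eq:clasp}
F=\Pi\,\Theta,\qquad\Theta=\sum_{i=0}^{s-1}(-1)^i[s-i]\,E_nE_{n+1}\cdots E_{n+i}.
\end{equation}
We have $F^2=[s+1]F$ and $E_{n-1}FE_{n-1}=[s]\Pi E_{n-1}$ (for $n\ge2$). So there is a homomorphism $\psi:\mathrm{2BTL}_n\to\Pi b_N\Pi$ given by $\psi(E_i)=\Pi E_i$ for $i<n$, and
\[
\psi(E_n)=\dr\Pi-cF\quad(\text{type }\alpha),\qquad\qquad\psi(E_n)=cF\quad(\text{type }\beta).
\]
For a $b_N$-module $V$, let $\Phi V$ be $\Pi V$ regarded as a module via $\psi$. The functor $\Phi$ is exact. Likewise it sends $TL_N$-modules to modules for the right blob algebra $b_n^R$ generated by $E_1,\dots,E_n$.

\begin{prop}\label{prop:onto}
The map $\psi$ is onto, and $\psi(E_1),\dots,\psi(E_n)$ generate $\Pi\,TL_N\Pi$. Hence $\Phi$ sends each simple module for $b_N$, or for $TL_N$, to a simple module or zero.
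\end{prop}
\begin{proof}
We may assume that $s\ge1$. Then $c\neq0$, so the image $C$ of $\psi$ contains $F$ and $\Pi b_n$. By Lemma~\ref{lem:alt}, applied with $N$ in place of $n$, the algebra $b_N$ is spanned by alternating monomials not containing $E_N$. Define $Y_0=1$ and
\[
Y_{k+1}=E_nE_{n+1}\cdots E_{n+k}\,Z_kY_k,\qquad Z_k=E_{n-1}E_{n-2}\cdots E_{\max(n-k,0)},
\]
where $Z_0=1$.

Let $\bw$ be one of the spanning monomials, with exactly $k$ letters $E_n$. Select these letters, then the letters $E_{n\pm1}$ between them, then the letters $E_{n+2}$ and $E_{n-2}$ between the selected $E_{n+1}$ and $E_{n-1}$ respectively, and so on. By alternation we select $k-|i|$ letters $E_{n+i}$ whenever $|i|<k$ and $n+i\ge0$. In particular $k\le s$, and $\bw$ contains $E_{n+k-1}$ if $k\geq 1$. The selected word is commutation equivalent to $Y_k$. By Lemma~\ref{lem:factor}, $\bw=\bw'Y_k\bw''$, where $\bw'$ and $\bw''$ do not contain $E_n$. If either contains some $E_i$ with $i>n$, then $\Pi\bw\Pi=0$. Otherwise both lie in $b_n$. So it is enough to prove that $\Pi Y_k\Pi\in C$ for $k\le s$.

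Suppose that $k<s$ and that this is known up to $k$. By \eqref{eq:clasp}, $C$ contains
\[
F\cdot\Pi Z_k\cdot\Pi Y_k\Pi=\sum_{i=0}^{s-1}(-1)^i[s-i]\,\Pi\,E_n\cdots E_{n+i}Z_kY_k\,\Pi .
\]
For $i>k$, the letter $E_{n+i}$ commutes with $Z_kY_k$ and kills $\Pi$. For $i<k$ the monomial does not contain $E_{n+k}$. It therefore reduces to an alternating monomial with at most $k$ letters $E_n$, and the term lies in $C$. The remaining term is $\pm[s-k]\Pi Y_{k+1}\Pi$, and $[s-k]\ne0$. This completes the induction.

If $\bw$ does not contain $E_0$ then $k\le n$, and $E_0$ is not used anywhere in the argument. This proves the statement about $TL_N$.
\end{proof}

\subsection{The module attached to a tile}
\begin{prop}\label{prop:tile}
Suppose that $h$ has no zeros. Let $T=[l,\tau l]$ be a tile, and $\Phi$ the functor of its type. Then $\gamma_l=\gamma_{\tau l}$ and $\Phi V_N(x(T))\cong P(l,\tau l]$.
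\end{prop}
\begin{proof}
If $T$ has type $\alpha$ and $\alpha_R=0$, then $\dr=0$ and $\tau l=l+1$. So $\gamma_l=\gamma_{\tau l}$ by \eqref{eq:g}, and both modules are zero. Assume from now on that $s\ge0$.

Put $x=x(T)$. The integers $j\equiv n$ in $(l,\tau l]$ are those with $|j-x|\le s$. For $m\not\equiv n$ with $|m-x|\le s+1$, define $u,v\ge0$ by $u+v=s+1$ and $u-v=x-m$. We claim that, when $\kappa=\gamma_l$,
\begin{equation}\label{eq:gtile}
(g_m,g_{m-1})=\begin{cases}\bigl(c[u]h_{m-v},\ c[v]h_{m+u}\bigr)&\text{in type }\alpha,\\ \bigl(c[v]h_{m+u},\ c[u]h_{m-v}\bigr)&\text{in type }\beta.\end{cases}
\end{equation}
By \eqref{eq:cheb}, the proposed values satisfy $g_{m-1}+g_m=c[s+1]h_m=\dr h_m$. They also give $g_m+g_{m+1}=c[s+2]h_{m+1}$ in type $\alpha$ and $c[s]h_{m+1}$ in type $\beta$. In both types this is $\kr h_{m+1}$. Finally $v=0$ gives $g_l=0$, which proves the claim. Taking $u=0$ gives $g_{\tau l}=0$, so $\gamma_l=\gamma_{\tau l}$.

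By Lemma~\ref{lem:blobpaths}, $V=V_N(x)$ has as basis the paths of length $N$ ending at $x$. We identify $\Pi V$ with $V/\sum_{i>n}E_iV$. In this quotient, flipping a path at a time $i>n$ just changes its sign. So the quotient has a basis indexed by the paths of length $n$ ending at some $j$ with $|j-x|\le s$, with a fixed continuation for each $j$. As a $b_n$-module it agrees with $P(l,\tau l]$.

By \eqref{eq:clasp}, $F$ acts on the quotient as $\Theta$. Fix the first $n-1$ steps, ending at $m$. Then $\Theta$ acts on the span of the one or two corresponding basis vectors, by a matrix depending only on $m$. This matrix has rank at most one. Indeed the image of $E_n$ is spanned by sums $\pi^{n,+}+\pi^{n,-}$ with $\pi_{n+1}=m$, and these all agree up to sign in the quotient.

We compute the diagonal entry for the step $m\to m+1$. Represent it by the path which, from time $n-1$, rises $u$ times and then falls $v$ times. This path turns only at time $n+u-1$. So only the term $i=u-1$ of $\Theta$ can act, and if $v=0$ no term does. Applying $E_{n+u-1},\dots,E_n$ in turn gives the scalars $h_{m+u}/h_{m+u-1},\dots,h_{m+1}/h_m$. The resulting path with $\pi_n=m+1$ differs from the original by $u-1$ flips, and these cancel the sign $(-1)^{u-1}$ in $\Theta$. The entry is therefore $[v]h_{m+u}/h_m$. By symmetry, the entry for $m\to m-1$ is $[u]h_{m-v}/h_m$.

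The sum of these two expressions is $[s+1]$. Comparing with \eqref{eq:gtile}, we see that $\psi(E_n)$ has the same diagonal entries as $E_n$ has on $P(l,\tau l]$. If the block has size two then $1\le u,v\le s$, so both entries are non-zero. Both matrices then have rank one, so they are conjugate by a diagonal matrix. Rescaling the summands $V_n(j)$ one after another gives the isomorphism.
\end{proof}

By \eqref{eq:g} and \eqref{eq:cheb} we have $g_{l+2}-g_l=c\,h_{x+1}$, where $x=x([l,\tau l])$. Summing, we find that for arbitrary left parameters
\begin{equation}\label{eq:link}
\gamma_{l+2k}-\gamma_l=\pm c\,[k]\,h_{x+k}.
\end{equation}
So reflecting $x(T)$ in a zero of $h$ does not change the critical value of the ends of a tile of given type.

\subsection{The blob algebra}
Decomposition numbers for the blob algebra were found in \cite{MW,CGM}. We derive them in the form we need, which includes all degenerate parameter values.

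\begin{prop}\label{prop:blob}
Suppose that $h$ has more than one zero. If $D_N(x')\ne0$, then $[V_N(x):D_N(x')]=d(x,x')$. If this number is non-zero, then $x'$ is obtained from $x$ by reflections in zeros of $h$.
\end{prop}
\begin{proof}
We prove the mirror statement for $b_n^R$. Write $V^R(x)$ and $D^R(x)$ for its modules, and define $\nu$ and $\sigma$ using $\alpha_R$ and $\beta_R$. The left parameters are now at our disposal. We take them to be indeterminates, so that $h$ has no zeros.

For $x\equiv n$, put $(l,\epsilon)=(x,-1)$ if $x\le0$, and $(l,\epsilon)=(1-x,1)$ if $x>0$. We claim that, on restriction to $b_n^R$,
\begin{equation}\label{eq:resR}
[P(-\infty,l]]=\sum_{i\ge0}[V^R(x+2\epsilon i)].
\end{equation}
By specialisation we may take all parameters other than $\kappa$ to be indeterminates. For $l<0$ the left side is $[\sS(l)]$, and \eqref{eq:resR} follows from the mirror images of Proposition~\ref{prop:ident} and Lemma~\ref{lem:blobpaths}. For $l=0$ we have $\kappa=0$. Then $\sS(0)$ has two composition factors, and $P(-\infty,0]$ is the one not killed by $I$. The mirror fixes $I$ if $n$ is even, and exchanges it with $J$ if $n$ is odd. So this factor corresponds to the mirror paths ending at $j\le0$, or at $j>0$, respectively. This proves \eqref{eq:resR}.

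The tile $T=[\tau^{-1}l,l]$ has type $\alpha$ if $x>0$, and type $\beta$ if $x\le0$. In both cases $x(T)=1-\nu(x)$, and $\tau^{-1}l$ corresponds to $\sigma x$ as $l$ does to $x$. By Proposition~\ref{prop:tile},
\[
[P(-\infty,l]]-[P(-\infty,\tau^{-1}l]]=[\Phi V_N(1-\nu(x))].
\]
Subtract the same equation for $l-2$, and use \eqref{eq:resR} and \eqref{eq:resTL}. We obtain
\begin{equation}\label{eq:blobrec}
[V^R(x)]-[V^R(\sigma x)]=[\Phi U_N(\nu(x))].
\end{equation}
This identity no longer involves the left parameters.

Put $M(x)=\Phi\bar U_N(\nu(x))$, which is simple or zero by Proposition~\ref{prop:onto}. It is zero whenever $D^R(x)$ is: either $x>0$ and $\alpha_R=0$, or $x=0$ and $\dd=\kr=0$, so that $\nu(0)=\beta_R=1$. Iterating \eqref{eq:blobrec} and applying Theorem~\ref{thm:TL} gives $[V^R(x)]=\sum_{x'}d(x,x')[M(x')]$. By Lemma~\ref{lem:recog}, $M(x)\cong D^R(x)$.

For the last statement, $\sigma$ is a reflection in a zero, and $\nu$ is the distance to a zero $j_0$. If $t(y,y')\ne0$, then either $y=y'$, or $\ell<\infty$ and $y\equiv\pm y'$ modulo $2\ell$. In the latter case every element of $j_0+\ell\Z$ is a zero, and the claim follows.
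\end{proof}

\section{Proof of the decomposition theorem}\label{s:proof}

\subsection{The case of repeated zeros}
\begin{proof}[Proof of Theorem~\ref{thm:main}(c), and of (a) in this case]
If $\cT_0$ is empty, then $\sS(0)$ is simple by Proposition~\ref{prop:simple}, and Lemma~\ref{lem:central}(i) applies. So when $l=0$ we assume that $l_0$ exists.

Work over $\Bbbk[z]_{(z)}$, and replace $\dl$ and $\kl$ by $\dl+z$ and $\kl+z^2$. This adds $[j]z^2-[j-1]z$ to $h_j$, so no $h_j$ is zero in $\Bbbk(z)$. Replace $\kappa$ by the deformed value of $\gamma_{l_0}$ when $l=0$. The tiles and the idempotents $\Pi$ are unchanged. Over $\Bbbk(z)$, Lemma~\ref{lem:interval} and Propositions~\ref{prop:ident} and~\ref{prop:tile} give
\begin{equation}\label{eq:tiling}
[\sS(l)]=\sum_{T\in\cT_l}[\Phi V_N(x(T))],
\end{equation}
where $\Phi$ and $N$ depend on the type of $T$. All these modules are free over $\Bbbk[z]_{(z)}$. So \eqref{eq:tiling} holds over $\Bbbk$, and there too the two ends of any tile have the same critical value.

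For any tile put $M(T)=\Phi D_N(x(T))$. By Proposition~\ref{prop:onto} this is simple or zero. By Proposition~\ref{prop:blob},
\begin{equation}\label{eq:expand}
[\Phi V_N(x(T))]=\sum_{T'}d\bigl(x(T),x(T')\bigr)[M(T')],
\end{equation}
where $T'$ runs over the tiles of the same type as $T$. The term $T'=T$ has coefficient $1$. In every other non-zero term, the midpoint of $T'$ is strictly farther from $0$ than that of $T$. Tiles of the same type have the same length. So if $0$ is not an interior point of $T$, then each such $T'$ is a tile $T_{l'}$, and $|l'|$ exceeds the distance from $0$ to $T$.

If $l\notin\Lambda^0$ then $M(T_l)=0$. Indeed, if $l\notin\Lambda$ then $|x(T_l)|>N$ or $\Phi=0$. If $l>0$ and $\dl=0$ then $D_N(x(T_l))=0$. If $l^*>0$ and $\dr=0$ then $T_l$ has type $\alpha$ and $\Phi=0$. So Lemma~\ref{lem:recog} applies to \eqref{eq:tiling} and \eqref{eq:expand}, and gives
\begin{equation}\label{eq:simples}
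L(l)\cong\Phi D_N(x(T_l))\qquad(l\ne0).
\end{equation}
This proves \eqref{eq:main} for $l\ne0$.

Now let $l=0$ and $\kappa\ne0$. All points in the orbit of $l_0$ have critical value $\kappa$. By the minimality of $|l_0|$, the unique tile $T\in\cT_0$ containing $0$ has $l_0$ as its nearer end. Let $T'\ne T$ occur in \eqref{eq:expand}. By Proposition~\ref{prop:blob} and \eqref{eq:link}, the ends of $T'$ also have critical value $\kappa$. If $T'$ contained $0$, its nearer end would have absolute value less than $|l_0|$, since its midpoint is farther out. This is impossible, so $T'=T_{l'}$ for some $l'\neq0$. Hence $[\sS(0)]$ is $[M(T)]$ plus the combination of the $[L(l')]$ given by \eqref{eq:main}. Lemma~\ref{lem:central}(i) completes this case.

Finally let $l=0$ and $\kappa=0$, so that $l_0=0$. Two tiles of $\cT_0$ contain $0$, namely $T^-=[\tau^{-1}0,0]$ and $T^+=[0,\tau0]$. As $0$ is not interior to either, $[\sS(0)]$ is $[M(T^-)]+[M(T^+)]$ plus the combination given by \eqref{eq:main}. By Lemma~\ref{lem:interval}(ii), $J$ kills $\Phi V_N(x(T^-))$ over $\Bbbk(z)$, and hence over $\Bbbk$. So it kills $M(T^-)$. Likewise $I$ kills $M(T^+)$. It remains to check the vanishing conditions of Lemma~\ref{lem:central}(ii).
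\begin{itemize}
\item For $n$ even, $T^-$ has type $\beta$ and $x(T^-)=1-\beta_R$. If $(\mathrm C_I)$ fails, then $\beta_R=1$ and $D_n(0)=0$.
\item For $n$ odd, $T^-$ has type $\alpha$. If $(\mathrm C_I)$ fails, then $\Phi=0$.
\item We always have $x(T^+)>0$, so $M(T^+)=0$ if $\dl=0$. For $n$ even $T^+$ has type $\alpha$, so $M(T^+)=0$ also if $\dr=0$.
\end{itemize}
So the lemma applies.
\end{proof}

\subsection{The case of a single zero}
\begin{proof}[Proof of Theorem~\ref{thm:main}(d), and of (a) in this case]
Here $[k]\ne0$ for all $k\ge1$. Choose a finitely generated subring $R\subset\Bbbk$ that contains the parameters, and over which composition series of all the $\sS(l)$ and the isomorphisms between their factors are defined. After inverting one non-zero element of $R$, the following hold modulo every maximal ideal.
\begin{itemize}
\item The composition factors remain absolutely simple, and non-isomorphic ones remain non-isomorphic.
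\item The forms on the $\sS(l)$ with $l\neq0$ keep their ranks, so that $L(l)$ reduces to $L(l)$.
\item Each of $I$ and $J$ kills the same factors as before.
\item Any prescribed finite set of non-zero elements of $R$ remains non-zero.
\end{itemize}
Include in this set the non-zero parameters, the non-zero $g_l$ with $l\in\Lambda$, and $[1],\dots,[k]$ for a large $k$. The residue field is finite. So there the sequence $[j]$ is periodic, and $k<\ell<\infty$. A single zero $j_0$ of $h$ or $r$ becomes the coset $j_0+\ell\Z$, and an identically zero sequence stays so. Thus (a) and (c) hold over the algebraic closure of the residue field. They give (a) and the multiplicities over $\Bbbk$.

It remains to see that \eqref{eq:main} is independent of $\ell$ and $p$ when $\ell$ is large. Let $2\lambda$ be the length of the tiles of the type of $T_{l'}$. Then $|x(T_{l'})-\half|\le\lambda+n$. Every tile $T$ in the sum has $|x(T)-\half|\ge\lambda-n$, because $|l_0|\le n$. So only terms $t(y,y')$ with $0\le y'-y\le2n$ can contribute. These come from the first few tiles on either side of $0$ and the first few powers of $\sigma$, in a range that is bounded independently of $\ell$.

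For $\ell>n$, such a term equals $1$ exactly when $y=y'$ or $2\ell$ divides $y+y'$. This condition does not involve $p$. For large $\ell$, each $y$ and $y'$ is a fixed affine function of $\ell$ with integer coefficients. So each term is eventually constant.
\end{proof}

\begin{rem}
The proof constructs the simple modules as well as counting them. In case (b) they are the modules $P(l,l']$ between consecutive equal critical values, or their mirror images. In case (c), every simple module is a truncation $\Phi D_N(x)$ of a simple blob module, as in \eqref{eq:simples}. Their dimensions can be found in all cases by inverting the unitriangular matrix of Theorem~\ref{thm:main}, since $\dim\sS(l)$ is the number of paths in Proposition~\ref{prop:ident}. The one addition needed is that, when $\kappa=0$, the two pieces $P(-\infty,0]$ and $P(0,\infty]$ are counted separately.
\end{rem}

\begin{thebibliography}{99}

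\bibitem{AGP} S. Al Harbat, C. Gonz\'alez and D. Plaza, \emph{Type $\tilde C$ Temperley--Lieb algebra quotients and Catalan combinatorics}, arXiv:1904.08351.

\bibitem{BDDMP} C. Bowman, Z. Daugherty, M. De Visscher, R. Muth and L. Poulain d'Andecy, \emph{The orientifold Temperley--Lieb algebra}, arXiv:2601.04012.

\bibitem{CGM} A. Cox, J. Graham and P. Martin, \emph{The blob algebra in positive characteristic}, J. Algebra \textbf{266} (2003), 584--635.

\bibitem{dGN} J. de Gier and A. Nichols, \emph{The two-boundary Temperley--Lieb algebra}, J. Algebra \textbf{321} (2009), 1132--1167.

\bibitem{FP} S. M. Flores and E. Peltola, \emph{Generators, projectors, and the Jones--Wenzl algebra}, arXiv:1811.12364.

\bibitem{GL} J. J. Graham and G. I. Lehrer, \emph{Cellular algebras}, Invent. Math. \textbf{123} (1996), 1--34.

\bibitem{GMP08} R. M. Green, P. P. Martin and A. E. Parker, \emph{On the non-generic representation theory of the symplectic blob algebra}, arXiv:0807.4101.

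\bibitem{GMP12} R. M. Green, P. P. Martin and A. E. Parker, \emph{A presentation for the symplectic blob algebra}, J. Algebra Appl. \textbf{11} (2012); arXiv:1808.04206.

\bibitem{GMP17} R. M. Green, P. P. Martin and A. E. Parker, \emph{On quasi-heredity and cell module homomorphisms in the symplectic blob algebra}, arXiv:1707.06520.

\bibitem{JS} J. L. Jacobsen and H. Saleur, \emph{Conformal boundary loop models}, arXiv:math-ph/0611078.

\bibitem{KMP} O. H. King, P. P. Martin and A. E. Parker, \emph{Blocks for the symplectic blob algebra over the complex field}, arXiv:1611.06968.

\bibitem{LS} A. Langlois-R\'emillard and Y. Saint-Aubin, \emph{The representation theory of seam algebras}, arXiv:1909.03499.

\bibitem{MGP} P. P. Martin, R. M. Green and A. E. Parker, \emph{Towers of recollement and bases for diagram algebras: planar diagrams and a little beyond}, J. Algebra \textbf{316} (2007), 392--452.

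\bibitem{MS} P. P. Martin and H. Saleur, \emph{The blob algebra and the periodic Temperley--Lieb algebra}, Lett. Math. Phys. \textbf{30} (1994), 189--206.

\bibitem{MW} P. P. Martin and D. Woodcock, \emph{On the structure of the blob algebra}, J. Algebra \textbf{225} (2000), 957--988.

\bibitem{MRR} A. Morin-Duchesne, J. Rasmussen and D. Ridout, \emph{Boundary algebras and Kac modules for logarithmic minimal models}, arXiv:1503.07584.

\bibitem{Mor} S. Morrison, \emph{A formula for the Jones--Wenzl projections}, arXiv:1503.00384.

\bibitem{Sp} R. A. Spencer, \emph{The modular Temperley--Lieb algebra}, Rocky Mountain J. Math. \textbf{53} (2023), 177--208.

\end{thebibliography}

\end{document}
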